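\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathbf s}

\title{A Trichotomy for Approximate Equilibria\\ in Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every class of nondecreasing cost functions, we determine whether weighted congestion games have constant-factor approximate pure Nash equilibria ($\alpha$-PNE), and whether these can be found efficiently. A characterization was previously known only for exact equilibria.

There are three cases, separated by explicit growth conditions. For classes of \emph{polynomial type}, an $O(1)$-PNE always exists and can be computed in polynomial time. For classes of \emph{exponential type}, an $O(1)$-PNE always exists, but finding an $\alpha$-PNE is PLS-hard for every $\alpha$. For \emph{every other} class and every $\alpha$, an $\alpha$-PNE may fail to exist, and deciding existence is NP-hard.

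We also prove a gap theorem: the best factor that a class guarantees for $n$ players is either bounded or $\Omega(n/\log n)$. Thus the single function $e^{\sqrt x}$, or the pair $\{x,e^x\}$, is as bad as arbitrary costs, up to a logarithmic factor. Finally, if a class guarantees $\alpha$-PNE for any reason, then it has a $\mathrm{poly}(\alpha)$-approximate potential.
\end{abstract}

\section{Introduction}

In a \emph{weighted congestion game}, each player selects a set of resources and places her weight on them. Each resource charges its users a cost that grows with its load. Such games may have no pure Nash equilibrium. One therefore asks for an \emph{$\alpha$-approximate} one ($\alpha$-PNE), in which nobody can cut her cost by a factor greater than $\alpha$.

How small $\alpha$ can be depends on the cost functions. For polynomials of bounded degree a constant suffices. For arbitrary costs, $\alpha$ must grow almost linearly with the number of players. Little is known about what lies between these two cases. Which cost functions guarantee a constant factor? What other rates of growth can occur? And when an approximate equilibrium is guaranteed, can it be found? We answer these three questions for all classes of nondecreasing costs.

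\subsection{Related Work}

Unweighted games have exact equilibria, by the potential of Rosenthal~\cite{R73}. Weighted games have them for affine~\cite{FKS} and exponential~\cite{PS} costs. Harks and Klimm~\cite{HK} proved a converse: a class of continuous functions guarantees exact equilibria if and only if all its members are affine, or all have the form $ae^{\phi x}+b$ with the same $\phi$. Dunkel and Schulz~\cite{DS} showed that deciding existence is NP-hard in general.

For approximate equilibria, polynomials of degree $d$ with nonnegative coefficients guarantee $d$-PNE~\cite{CF}. Hansknecht, Klimm and Skopalik~\cite{HKS} and Giannakopoulos and Po\c{c}as~\cite{GP} give potentials that apply to further classes, such as concave costs. These are sufficient conditions. Siialov, Suzdaltsev and Zhukov~\cite{SSZ} study a different regime, with a fixed set of resources and many players of bounded weight.

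The closest work, and our starting point, is that of Christodoulou, Gairing, Giannakopoulos, Po\c{c}as and Waldmann~\cite{CGGPW}. They prove a lower bound of $\Omega(\sqrt d/\log d)$ for polynomials. They also show that every $n$-player game has an $n$-PNE, and that suitable step functions force a factor of $\Omega(n/\log n)$. Both lower bounds come with NP-hardness results. They ask whether existence can be pushed beyond potential arguments, and for a gradation from NP-hardness through PLS-hardness to P.

On the computational side, Skopalik and V\"ocking~\cite{SV} proved that finding an $\alpha$-PNE is PLS-complete for unrestricted costs. Caragiannis, Fanelli, Gravin and Skopalik~\cite{CFGS11} extended this to polynomials of unbounded degree. For polynomials of fixed degree, constant factors are attainable in polynomial time~\cite{CFGS11,CFGS15,GNS}. Feldotto, Gairing and Skopalik~\cite{FGS} apply the same algorithmic scheme to unweighted games with more general costs.

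\subsection{Our Results and Techniques}

In Section~\ref{sec:model} we sort all cost classes into three types. Our main result, Theorem~\ref{th:main}, is summarized below. It gives a gradation from P to PLS-hardness to NP-hardness as the cost class varies.

\begin{center}\small
\begin{tabular}{llll}
\hline
Type & Example classes & Factor for $n$ players & Complexity\\
\hline
polynomial & degree $\le d$; concave; $\{x^3\ln(1+x)\}$ & $O(1)$ & $O(1)$-PNE in P\\
exponential & $\{1,\,e^x,\,e^{2x},\,x^3e^x\}$ & $O(1)$ & PLS-hard for all $\alpha$\\
irregular & $\{e^{\sqrt x}\}$; $\{e^{x^2}\}$; $\{x,e^x\}$ & $\Omega(n/\log n)$ & NP-hard for all $\alpha$\\
\hline
\end{tabular}
\end{center}

The existence part is an approximate counterpart of the Harks--Klimm theorem, and it needs no continuity. Note that the answer is not monotone in the rate of growth: $x^d$ and $e^x$ guarantee a constant factor, while $e^{\sqrt x}$ and $e^{x^2}$ do not.

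In Section~\ref{sec:potential} we build one approximate potential for the first two types. It modifies the usual integral of the cost function (see~\cite{GP}) by truncating the weights and adding an integral over a sliding window.

Section~\ref{sec:nonexistence} proves the converse and is the core of the paper. We use a gadget that generalizes both lower-bound constructions of~\cite{CGGPW}. It needs only a sequence of places, on decreasing scales, where some cost function rises sharply and then levels off. We show that every class either contains such a sequence or satisfies the conditions of our potential. This yields the gap theorem. It also shows that, for every class, potential arguments are optimal up to a polynomial loss in the factor (Corollary~\ref{cor:gap}). Section~\ref{sec:np} turns the gadget into an NP-hardness proof.

Section~\ref{sec:pls} treats the exponential type. As in~\cite{SV,CFGS11}, large jumps in the costs let players simulate circuits. We give a short self-contained reduction that uses one function from the class. Section~\ref{sec:algorithm} treats the polynomial type. We use the two-threshold scheme of~\cite{CFGS11,CFGS15} with an approximate potential, as in~\cite{GNS}. We group the players by their current contribution to the potential, and the analysis then needs only a doubling condition.

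Our bounds are uniform over all classes, but they do not improve the known numerical bounds for polynomials of a given degree.

\section{Model and Notation}\label{sec:model}

A \emph{class} $\F$ is a nonempty set of nondecreasing functions $c:(0,\infty)\to[0,\infty)$. An \emph{$\F$-game} has players $1,\dots,n$ and a finite set $E$ of resources. Player $i$ has a weight $w_i>0$ and a nonempty strategy set $S_i\subseteq 2^E$. Each resource $e$ has a cost function $c_e=a_ec$, with $a_e\ge0$ and $c\in\F$. Allowing nonnegative combinations would change nothing, since a resource can be split into several.

In a profile $\s$, the load $x_e(\s)$ is the total weight of the users of $e$, and player $i$ pays $C_i(\s)=\sum_{e\in s_i}c_e(x_e(\s))$. A move from $s_i$ to $s_i'$ is \emph{$\alpha$-improving} if $C_i(\s)>\alpha\,C_i(s_i',\s_{-i})$. A profile with no such move is an \emph{$\alpha$-PNE}. Let $\alpha(\F)$ be the infimum of those $\alpha\ge1$ for which every $\F$-game has an $\alpha$-PNE. Define $\alpha_n(\F)$ in the same way for games with at most $n$ players.

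\begin{definition}
Let $K\ge2$ and $L\in(0,\infty]$. A class $\F$ is \emph{$(K,L)$-regular} if, for all $c\in\F$ and $x>0$,
\begin{align}
&c\bigl(x+\min\{x,L\}/K\bigr)\le K\,c(x),\tag{R1}\\
&\text{if $L<\infty$ and $c(x)>K\,c(L)$, then }c(x+L)\ge2\,c(x).\tag{R2}
\end{align}
Let $\kappa(\F)$ be the infimum of those $K$ for which this holds with some $L$. The class is
\begin{itemize}
\item of \emph{polynomial type} if some constant $D_0$ satisfies $c(2x)\le D_0\,c(x)$ for all $c\in\F$ and $x>0$;
\item of \emph{exponential type} if $\kappa(\F)<\infty$ and it is not of polynomial type;
\item \emph{irregular} if $\kappa(\F)=\infty$.
\end{itemize}
\end{definition}

Condition (R1) says that growth is at most polynomial below the load $L$, and at most exponential above it. Condition (R2) says that a function that grows substantially beyond $L$ must keep growing exponentially. A class of polynomial type is $(\max\{D_0,2\},\infty)$-regular, so every class has exactly one type. The examples in the table are immediate from the definition. For instance, $\{x,e^x\}$ is not of polynomial type, which rules out $L=\infty$, and the function $x$ violates (R2) for every finite $L$.

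\paragraph{Computational Complexity}
Weights and coefficients are rationals in binary, and strategy sets are listed explicitly. The class $\F$ and the factor $\alpha$ are fixed. Our algorithm assumes that, given a rational $x$, a rational in $[c_e(x),2c_e(x)]$ can be computed in polynomial time. Our reductions use a fixed finite subset of $\F$ and never evaluate its members.

\begin{theorem}\label{th:main}
Let $\F$ be any class.
\begin{enumerate}
\item If $\F$ is of polynomial type, there is a constant $\alpha$ such that every $\F$-game has an $\alpha$-PNE, and one can be computed in polynomial time.
\item If $\F$ is of exponential type, there is a constant $\alpha$ such that every $\F$-game has an $\alpha$-PNE. However, finding an $\alpha$-PNE is PLS-hard for every $\alpha\ge1$.
\item If $\F$ is irregular, then $\alpha_n(\F)=\Omega(n/\log n)$. For every $\alpha\ge1$, it is NP-hard to decide whether an $\F$-game has an $\alpha$-PNE.
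\end{enumerate}
\end{theorem}

The three parts follow from Theorems~\ref{th:potential}--\ref{th:algorithm} below.

\section{The Approximate Potential}\label{sec:potential}

\begin{theorem}\label{th:potential}
If $\F$ is $(K,L)$-regular, then every sequence of $16K^5$-improving moves in an $\F$-game is finite. In particular, a $16K^5$-PNE exists.
\end{theorem}

\begin{proof}
Fix a resource with cost function $c$, and set $c(t)=0$ for $t\le0$. Conditions (R1) and (R2) are invariant under nonnegative scaling, so they hold for $c$. We first note that
\begin{equation}\label{eq:average}
\int_{y-\lambda}^y c(t)\,dt\ge\frac{\lambda\,c(y)}{2K^2}\qquad\text{whenever }0<\lambda\le\min\{y,L\}.
\end{equation}
Indeed, $t=y-\lambda/(2K)$ satisfies $\min\{t,L\}\ge\lambda/2$, so (R1) gives $c(y)\le Kc(t)$. Now integrate over $[t,y]$.

Let $\lambda_i=\min\{w_i,L\}$. For a set $I$ of users, with $x=\sum_{i\in I}w_i$ and $\bar x=\sum_{i\in I}\lambda_i$, define
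\[
\varphi(I)=\int_0^{\bar x}c(\min\{t,L\})\,dt+\int_{x-L}^xc(t)\,dt .
\]
The second term is omitted if $L=\infty$. Let $i\in I$, and write $w=w_i$ and $\lambda=\lambda_i$. Then $\varphi(I)-\varphi(I\setminus\{i\})=\Delta_1+\Delta_2$, where
\[
\Delta_1=\int_{\bar x-\lambda}^{\bar x}c(\min\{t,L\})\,dt,\qquad
\Delta_2=\int_{x-\lambda}^x\bigl[c(t)-c(t-\max\{w,L\})\bigr]\,dt,
\]
and $\Delta_2=0$ if $L=\infty$. Both terms lie in $[0,\lambda c(x)]$. We claim that
\begin{equation}\label{eq:marginal}
\frac{\lambda\,c(x)}{8K^5}\le\Delta_1+\Delta_2\le2\lambda\,c(x).
\end{equation}

Put $y=\min\{x,L\}$ and observe that also $y=\min\{\bar x,L\}$. Shifting the first integral to the left so that it ends at $y$, and applying~\eqref{eq:average}, gives $\Delta_1\ge\lambda c(y)/(2K^2)$. This proves the claim if $L=\infty$.

Suppose $L<\infty$. For every $t\in(0,x]$ we have
\[
c(t)-c(t-L)\ge c(t)/2-Kc(y).
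\]
This is clear for $t\le L$. For $t>L$ we have $y=L$, and (R2) says that $c(t-L)\le Kc(L)$ or $c(t-L)\le c(t)/2$. Integrating and using~\eqref{eq:average} again,
\[
\Delta_2\ge\frac{\lambda c(x)}{4K^2}-\lambda Kc(y)\ge\frac{\lambda c(x)}{4K^2}-2K^3\Delta_1,
\]
which proves~\eqref{eq:marginal}.

Let $\Phi(\s)$ be the sum of $\varphi$ over all resources. By~\eqref{eq:marginal}, removing player $i$ lowers $\Phi$ by an amount between $\lambda_iC_i(\s)/(8K^5)$ and $2\lambda_iC_i(\s)$. Hence every $16K^5$-improving move strictly decreases $\Phi$.
\end{proof}

\section{The Nonexistence Gadget}\label{sec:nonexistence}

\begin{theorem}\label{th:nonexistence}
Let $\F$ be a class and $\alpha\ge1$. The following hold with absolute implied constants.
\begin{enumerate}
\item If $\F$ is irregular, then some $\F$-game with $O(\alpha\log(2\alpha))$ players has no $\alpha$-PNE.
\item If every $\F$-game has an $\alpha$-PNE, then $\F$ is $(K,L)$-regular for some $L$ and some $K=O(\alpha^7)$.
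\end{enumerate}
\end{theorem}

Throughout this section, $M=2^\rho$ is the least power of two with $M\ge8\alpha$.

\begin{definition}
A \emph{ledge} is a tuple $(c,x,w,\delta)$ with $c\in\F$ and $0<\delta<w\le x$ such that
\[
c(x)>M\,c(x-w+\delta)\qquad\text{and}\qquad c(x+\delta)\le2\,c(x).
\]
For integers $m,N\ge1$, an \emph{$(m,N)$-chain} is a sequence of ledges $(c_i,x_i,w_i,\delta_i)$, $i=0,\dots,m$, such that $w_{i+1}\le\delta_i/(4N)$ for all $i<m$, and $x_m\ge2w_0$.
\end{definition}

On a ledge, a player of weight $w$ can switch a resource from cheap to expensive, while additional players of total weight at most $\delta$ hardly matter. We first turn a chain into a game. Then we show that a class without chains is regular.

\paragraph{From Chains to Games}
Fix an $(m,N)$-chain. So that the game has rational data, choose rationals $\hat w_i\in[w_i-\delta_i/4,\,w_i]$ and $\hat x_i\in[x_i,\,x_i+\delta_i/4]$. Define
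\[
h_0=1,\qquad H_j=\sum_{i<j}h_i,\qquad h_j=\frac{H_j}{8\alpha}\quad(j\ge1),
\]
so that $H_j=(1+\frac1{8\alpha})^{j-1}$. Choose rationals $a_i$ with $h_i\le a_ic_i(x_i)\le2h_i$.

There is one \emph{leader} on level $0$, one \emph{follower} on each of the levels $1,\dots,m-1$, and $N$ followers on level $m$. A player on level $i$ has weight $\hat w_i$. She \emph{owns} a pair of resources $(e^0,e^1)$, which also belong to level $i$ and have cost function $a_ic_i$. Each of these players chooses a \emph{side} $\sigma\in\{0,1\}$:
\begin{itemize}
\item the leader uses $e^\sigma$ from her own pair and from every pair on level $m$;
\item a follower on level $j$ uses $e^\sigma$ from every pair on a level below $j$, and $e^{1-\sigma}$ from her own pair.
\end{itemize}
Each level also has a \emph{background player}, whose only strategy consists of all resources on that level. Her weight is $\hat x_i-\hat w_i$ for $i<m$, and $\hat x_m-\hat w_m-\hat w_0$ for level $m$. These numbers are nonnegative, and we omit the player if her weight is zero. The game has at most $2m+N+1$ players.

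Call a resource \emph{active} if its owner uses it and, in the case of level $m$, the leader does too. Then the cost of a used resource on level $i$
\begin{equation}\label{eq:prices}
\text{lies in }[h_i,4h_i]\text{ if it is active, and is at most }\frac{h_i}{4\alpha}\text{ otherwise.}
\end{equation}
To see this for $i<m$, note that the followers on levels above $i$ have total weight at most $\frac{\delta_i}4(1+\frac14+\frac1{16}+\cdots)=\delta_i/3$. So the load lies in $[x_i,x_i+\delta_i]$ if the owner is present, and is at most $x_i-w_i+\delta_i$ otherwise. On level $m$ the load is $\hat x_m$ if the resource is active. Otherwise it is at most $\hat x_m-\hat w_m\le x_m-w_m+\delta_m$, because $\hat w_0\ge\hat w_m$. Now~\eqref{eq:prices} follows from the definition of a ledge and $2/M\le1/(4\alpha)$.

\begin{lemma}\label{lem:gadget}
If $N(1+\frac1{8\alpha})^{m-1}\ge48\alpha^2$, then this game has no $\alpha$-PNE.
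\end{lemma}

\begin{proof}
The hypothesis says that $Nh_m\ge6\alpha$. Let the leader be on side $\sigma$.

\emph{Case 1: Some follower is on side $\sigma$.} Take one whose level $j$ is smallest. The followers on lower levels are on side $1-\sigma$. Hence, in every pair on a level below $j$, the resource $e^\sigma$ is active and $e^{1-\sigma}$ is not. So our follower pays at least $H_j$. After switching sides she pays at most
\[
\frac{H_j}{4\alpha}+4h_j=\frac{3H_j}{4\alpha}<\frac{H_j}\alpha .
\]

\emph{Case 2: All followers are on side $1-\sigma$.} Then all $N$ resources of the leader on level $m$ are active, so she pays at least $Nh_m$. After switching sides she pays at most
\[
4+\frac{Nh_m}{4\alpha}\le\Bigl(\frac23+\frac14\Bigr)\frac{Nh_m}\alpha<\frac{Nh_m}\alpha .\qedhere
\]
\end{proof}

\paragraph{Classes without Chains}
A \emph{rise} is a triple $(c,z,u)$ with $c\in\F$, $0<u<z$ and $c(z)>M\,c(z-u)$. The next lemma finds a ledge at or after a rise.

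\begin{lemma}\label{lem:ledge}
Let $(c,z,u)$ be a rise.
\begin{enumerate}
\item[(a)] There is a ledge $(c,x,w,\delta)$ with $x\ge z$ and $w\le3u$.
\item[(b)] Suppose that $0<\ell\le z-u$, and that $c(p+2\ell)<2c(p)$ for some $p\ge z$. Then there is a ledge $(c,x,w,\ell)$ with $x\ge z$ and $w\le(\rho+2)\ell+u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Being monotone, $c$ has a point of continuity $x\in[z,z+u]$, and $c(x)>0$. Choose $0<\delta\le\min\{u,z-u\}$ with $c(x+\delta)\le2c(x)$, and put $w=x-z+u+\delta$. Then $w\le x$ and $x-w+\delta=z-u$, as required.

(b) The interval $[p,p+2\ell]$ contains two consecutive points of the grid $z,z+\ell,z+2\ell,\dots$. So there is a least $k\ge0$ such that $x=z+k\ell$ satisfies $c(x+\ell)<2c(x)$. If $k\le\rho$, put $w=(k+1)\ell+u$, so that $x-w+\ell=z-u$. If $k>\rho$, put $w=(\rho+2)\ell$. In this case $c$ doubles on each of the $\rho+1$ grid steps before $x$, so $c(x)\ge2M\,c(x-w+\ell)>0$. In both cases $w\le x$, because $\ell\le z-u$.
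\end{proof}

\begin{lemma}\label{lem:structure}
If $\F$ has no $(m,N)$-chain, then it is $(K,L)$-regular for some $K$ and $L$. If $m=1$, one can take $K=O(M+N^3\rho^3)$.
\end{lemma}

\begin{proof}
Put $B=4N(\rho+3)$ and $\Lambda=B^{m+1}$. Call a rise $(c,z,u)$ \emph{sharp} if $z-u\ge\Lambda u$. If there is no sharp rise, then $c(x+x/\Lambda)\le Mc(x)$ for all $c$ and $x$, so $\F$ is $(\max\{M,\Lambda\},\infty)$-regular. Assume from now on that sharp rises exist.

\emph{Step 1: After a sharp rise, growth never stops.} Let $(c,z,u)$ be sharp. We claim that
\[
c(p+\Lambda u)\ge2c(p)\qquad\text{for all }p\ge z .
\]
If not, Lemma~\ref{lem:ledge}(b) applies with each of the lengths $\ell_i=B^{m-i}u$, $i=0,\dots,m$. It gives ledges with $\delta_i=\ell_i$, $w_i\le(\rho+3)\ell_i$ and $x_i\ge z$. They satisfy $w_{i+1}\le\delta_i/(4N)$ and $x_m\ge\Lambda u=B\ell_0\ge2w_0$. This is a chain, a contradiction.

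With $u'=(\rho+1)\Lambda u$, it follows that $(c,p+u',u')$ is a rise for every $p\ge z$. By Lemma~\ref{lem:ledge}(a),
\begin{equation}\label{eq:far}
\text{there are ledges with $w\le3(\rho+1)\Lambda u$ and arbitrarily large $x$.}
\end{equation}

\emph{Step 2: Sharp rises cannot be arbitrarily short.} Let $u^*$ be the infimum of $u$ over all sharp rises. If $u^*=0$, then~\eqref{eq:far} provides ledges with $w$ arbitrarily small and $x$ arbitrarily large at the same time. Choosing ledges $0,1,\dots,m$ in this order would then give a chain. Hence $u^*>0$, and
\begin{equation}\label{eq:upper}
c(x+u)\le M\,c(x)\qquad\text{for all $c\in\F$, $x>0$ and $0<u\le\min\{x/\Lambda,\,u^*/2\}$.}
\end{equation}

\emph{Step 3: Choosing $L$.} Call $L$ \emph{bad} if $c(p)>Mc(L)$ and $c(p+L)<2c(p)$ for some $c\in\F$ and $p>0$. In that case $p>L$, and $(c,p,p,L)$ is a ledge.

Fix a sharp rise with $u\le2u^*$, and let $L_1=12N(\rho+1)\Lambda u$. As long as $L_j$ is bad, with witness $p_j$, let $L_{j+1}=4Np_j$. Suppose that $L_1,\dots,L_m$ are all bad. List their ledges in reverse order, and append a ledge from~\eqref{eq:far}, which has $w\le L_1/(4N)$ and can be chosen with $x\ge2p_m$. The result is a chain. So some $L=L_j$ with $j\le m$ is not bad.

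Put $K=\max\{M,\Lambda,2L/u^*\}$. Then (R2) holds because $L$ is not bad, and (R1) follows from~\eqref{eq:upper}. If $m=1$, then $L=L_1$ and $\Lambda=B^2$, so $2L/u^*\le48N(\rho+1)B^2=O(N^3\rho^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonexistence}]
For the first part, take $N=1$ and $m=1+\lceil9\alpha\ln(48\alpha^2)\rceil$. An irregular class has an $(m,1)$-chain by Lemma~\ref{lem:structure}. Since $\ln(1+\frac1{8\alpha})\ge\frac1{9\alpha}$, Lemma~\ref{lem:gadget} gives a game with at most $2m+2$ players and no $\alpha$-PNE.

For the second part, take $m=1$ and $N=\lceil48\alpha^2\rceil$. By Lemma~\ref{lem:gadget} there is no $(1,N)$-chain. So Lemma~\ref{lem:structure} applies, with $K=O(\alpha^6\log^3(2\alpha))=O(\alpha^7)$.
\end{proof}

We combine Theorems~\ref{th:potential} and~\ref{th:nonexistence} with the fact that every $n$-player game with nondecreasing costs has an $n$-PNE~\cite{CGGPW}.

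\begin{corollary}\label{cor:gap}
For every class $\F$:
\begin{enumerate}
\item either $\alpha_n(\F)$ is bounded, or $\Omega(n/\log n)\le\alpha_n(\F)\le n$;
\item $\Omega(\kappa(\F)^{1/7})\le\alpha(\F)\le16\,\kappa(\F)^5$;
\item if all $\F$-games have $\alpha$-PNE, then for some $\beta=O(\alpha^{35})$ every sequence of $\beta$-improving moves in every $\F$-game is finite.
\end{enumerate}
\end{corollary}

\section{Hardness of Existence}\label{sec:np}

\begin{theorem}\label{th:np}
Let $\F$ be irregular and $\alpha\ge1$. It is NP-hard to distinguish $\F$-games that have an exact equilibrium from those that have no $\alpha$-PNE.
\end{theorem}

\begin{proof}
Fix the game with $N=1$ from the first part of Theorem~\ref{th:nonexistence}. It has constant size and rational data. Given a 3-CNF formula, take a separate copy of this game for each clause.

For each occurrence of a literal in a clause, add a \emph{literal resource}, with the same cost function and background load as a resource on level $m$. The leader of the clause receives one extra strategy for each of her three literal resources. It consists of that resource and $e^0$ from her own pair. We count these strategies as being on side $0$.

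For each variable, add a player of weight $\hat w_m$. She chooses a truth value and occupies the resources of the literals that this value makes \emph{false}. Pad her two strategies to equal size, using private resources with the same cost function and background load.

Suppose the formula is unsatisfiable. In any profile, some clause has all its literal resources occupied by variable players. Each of them would cost its leader at least $h_m$. Both cases in the proof of Lemma~\ref{lem:gadget} then apply unchanged to this copy, so the profile is not an $\alpha$-PNE.

Suppose the formula is satisfiable. Let the variable players choose a satisfying assignment, let each leader use the resource of a true literal, and put all followers on side $1$. By the computation in Case~1 of Lemma~\ref{lem:gadget}, a follower on level $j$ pays less than $H_j$, and would pay at least $H_j$ on side $0$. Each leader and each variable player shares her resources with background players only. Any other strategy of hers contains the same number of resources of each kind, with loads at least as large. So the profile is an exact equilibrium.
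\end{proof}

\section{Hardness of Search for the Exponential Type}\label{sec:pls}

\begin{theorem}\label{th:pls}
Let $\F$ be of exponential type and $\alpha\ge1$. Finding an $\alpha$-PNE of an $\F$-game is PLS-hard, even if all players have the same weight and all costs are multiples of a single function.
\end{theorem}

\begin{proof}
Let $\F$ be $(K,L)$-regular. Iterating (R1) gives $c(2x)\le K^{\lceil K\rceil}c(x)$ for all $x\le L$. Since $\F$ is not of polynomial type, this inequality fails for some $c\in\F$ and some $x$, which must exceed $L$. So $L$ is finite and $x_0=2x$ satisfies $c(x_0)>Kc(L)$. By (R2),
\begin{equation}\label{eq:growth}
c(t+L)\ge2c(t)>0\qquad\text{for all }t\ge x_0 .
\end{equation}

\paragraph{Penalty Games}
In a \emph{penalty game}, every player chooses a bit. There is a list of \emph{terms}. Each term is a conjunction of one to four literals on distinct players, and carries a positive integer penalty. The cost $P_i(\s)$ of a player is the total penalty of the satisfied terms that mention her.

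To simulate such a game, create a resource for each term, whose cost function is the penalty times $c$. A player uses the resource exactly when her literal in the term is true. Three further players, each with a single strategy, bring the number of potential users of every resource to four. Let $Z$ be the sum of all penalties, and let $q=\lceil\log_2(2\lceil\alpha\rceil Z)\rceil$. Give all players the same integer weight $w\ge\max\{x_0,qL\}$, with $w=O(q)$. By~\eqref{eq:growth}, $c(3w)\le2^{-q}c(4w)$, and therefore
\[
P_i(\s)\le\frac{C_i(\s)}{c(4w)}\le P_i(\s)+\frac1{2\alpha}.
\]
So in every $\alpha$-PNE, each player $i$ of the penalty game satisfies
\begin{equation}\label{eq:penalty}
P_i(\s)\le\alpha\,P_i(1-s_i,\s_{-i})+\tfrac12 .
\end{equation}

\paragraph{The Reduction}
We are given Boolean circuits $V$ and $S$. The output of $V$ is an $\ell$-bit integer, with the most significant bit first. The task is to find an input $x$ with $V(S(x))\le V(x)$. This is PLS-hard, because it contains the PLS-complete problem \textsc{Flip}~\cite{JPY}: let $S(x)$ be the best string at Hamming distance one from $x$. All gates have fan-in at most two. The game will perform a binary search on the value of $V$. It has three kinds of players.

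\begin{itemize}
\item There are \emph{flags} $f_1,\dots,f_\ell$.
\item For each $j\le\ell$ there is a \emph{certificate} $y^j$, with one player $y^j_t$ for every input or gate $t$ of $V$. It is \emph{valid} if it is a correct evaluation of $V$ whose output begins with $f_1\cdots f_{j-1}1$.
\item There is one player for each gate of a \emph{control circuit}. Its first layer computes $z^j_t=f_j\wedge y^j_t$ for all $j$ and all inputs $t$ of $V$. The remaining gates read only the flags, the first layer, and each other. They select the input $x$ of the certificate $y^j$ with the largest $j$ such that $f_j=1$, or $x=0$ if there is none. They then evaluate $V$ on $S(x)$. Let $g_t$ be the control gate that holds the value of $t$ in this evaluation.
\end{itemize}

Each flag or control gate has a number $W$, fixed below, and \emph{owns} the following terms.
\begin{itemize}
\item Flag $f_j$ owns the term $[f_j=0]$, with penalty $W$. For each local violation of the validity of $y^j$ (a wrong gate or a wrong output bit), she also owns the term $[f_j=1\text{ and the violation occurs}]$. Its penalty is $AW$, where $A=\lceil\alpha\rceil+1$.
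\item A control gate owns terms of penalty $W$ that describe the ways in which her value can be wrong. For $z=z^j_t$ these are $[f_j=0,\,z=1]$, $[f_j=1,\,y^j_t=0,\,z=1]$ and $[f_j=1,\,y^j_t=1,\,z=0]$. Every other gate has one term for each assignment to her inputs.
\end{itemize}
Finally, for all $j$, $t$ and $b\in\{0,1\}$, there is a \emph{hint} term $[g_t=b,\,y^j_t=1-b]$ of penalty $1$.

Let $\tau$ be the number of terms, and let $Q=4\lceil\alpha\rceil A\tau$. List the flags in order, followed by the control gates in topological order. Give the last player in this list $W=Q$, and give each earlier player $Q$ times the number of her successor. A listed player appears only in her own terms, in terms of later players, and in hints. So the terms that she does not own cost her at most $W/(4\alpha)$. The construction takes polynomial time.

Now consider a profile satisfying~\eqref{eq:penalty}.
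\begin{itemize}
\item \emph{Every control gate is correct.} Otherwise she pays at least $W$, and would pay at most $W/(4\alpha)$ after switching.
\item \emph{We have $f_j=1$ if and only if $y^j$ is valid.} If $f_j=0$ and $y^j$ is valid, the previous argument applies. If $f_j=1$ and $y^j$ is invalid, the flag pays at least $AW$, and would pay at most $W+W/(4\alpha)$ after switching. Both contradict~\eqref{eq:penalty}.
\item \emph{If $f_j=0$, then $y^j_t=g_t$ for all $t$.} Apart from the hints, every term that mentions $y^j_t$ contains the literal $f_j=1$. So this player pays $0$ if she agrees with $g_t$, and $1$ otherwise.
\end{itemize}

Let $f$ be the integer with bits $f_1\cdots f_\ell$, and let $x$ be the string selected by the control circuit. The certificate of the last flag equal to $1$, if there is one, is valid. Hence $V(x)\ge f$. Suppose that $V(S(x))>V(x)$, and let $j$ be the first position at which $V(S(x))$ and $f$ differ. Then $f_j=0$, and $V(S(x))$ begins with $f_1\cdots f_{j-1}1$. Since $f_j=0$, the certificate $y^j$ is the evaluation of $V$ on $S(x)$. So it is valid, which forces $f_j=1$, a contradiction. Thus $x$ is a solution.
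\end{proof}

Conversely, whenever the potential of Theorem~\ref{th:potential} can be evaluated in polynomial time, the search problem lies in PLS for $\alpha\ge16K^5$.

\section{An Algorithm for the Polynomial Type}\label{sec:algorithm}

\begin{theorem}\label{th:algorithm}
Let $D_0\ge2$ be a fixed integer such that $c(2x)\le D_0\,c(x)$ for all $c\in\F$ and $x>0$. Then a $D_0^{O(\log D_0)}$-PNE of any $\F$-game can be computed in polynomial time.
\end{theorem}

\paragraph{Rounding}
Let $D=2D_0$. Consider the powers of two, from the least one that is at least the smallest weight $w_{\min}$ up to the least one that is at least the total weight. Let $g(x)$ be the smallest of these that is at least $x$, or the largest of them if there is no such power. Estimate $c_e$ at these points, and let $f_e(x)$ be the largest estimate at a point not exceeding $g(x)$. Then $c_e(g(x))\le f_e(x)\le2c_e(g(x))$.

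Thus $f_e$ is a nondecreasing rational step function with $f_e(2x)\le Df_e(x)$ for all $x$, and $c_e\le f_e\le Dc_e$ at every possible load. From now on all costs refer to the functions $f_e$, which loses a factor of $D$. For $z\ge0$ and $r>0$, integrating over the upper half of the interval gives the first inequality in
\begin{equation}\label{eq:doubling}
\frac{r\,f_e(z+r)}{2D}\le\int_z^{z+r}f_e(t)\,dt\le r\,f_e(z+r).
\end{equation}

Let $\Phi(\s)=\sum_e\int_0^{x_e(\s)}f_e(t)\,dt$. For a set $J$ of players, let $\Phi_J(\s)$ be the amount by which $\Phi$ drops when they are removed, and write $\mu_i=\Phi_{\{i\}}$. A move of player $i$ changes $\Phi$ and $\mu_i$ by the same amount. We have $\mu_i\le\Phi_J$ for $i\in J$, and by~\eqref{eq:doubling},
\[
\frac{w_iC_i(\s)}{2D}\le\mu_i(\s)\le w_iC_i(\s).
\]
Call player $i$ \emph{$p$-stable} if no move lowers $\mu_i$ by a factor greater than $p$. Put $k=\lceil\log_2(1+8D^2)\rceil$ and $\theta=16D^{k+2}$.

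\begin{lemma}\label{lem:stretch}
Suppose that in $\s$ every player $i\in J$ is $2$-stable or has $\mu_i(\s)\le T$. If $\s'$ agrees with $\s$ outside $J$, then $\Phi_J(\s)\le\theta\,\Phi_J(\s')+4DnT$.
\end{lemma}

\begin{proof}
Let $z_e$ be the load of the players outside $J$, and let $r_e$ and $r'_e$ be the loads of $J$ in $\s$ and $\s'$. Put $X=\sum_er_ef_e(z_e+r_e)$, so that $X\ge\Phi_J(\s)$. Comparing each $2$-stable player with her strategy in $\s'$ gives
\[
\frac X{2D}\le\sum_{i\in J}\mu_i(\s)\le nT+2\sum_er'_e\,f_e(z_e+r_e+r'_e).
\]
Consider a summand with $r'_e>0$. If $r'_e\le r_e/(8D^2)$, it is at most $r_ef_e(z_e+r_e)/(8D)$. Otherwise $z_e+r_e+r'_e\le2^k(z_e+r'_e)$, and by~\eqref{eq:doubling} it is at most $2D^{k+1}\int_{z_e}^{z_e+r'_e}f_e$. Hence $X/(2D)\le nT+X/(4D)+4D^{k+1}\Phi_J(\s')$, and the lemma follows.
\end{proof}

\paragraph{The Algorithm}
Let $p=2\theta$, $\nu=\lceil\log_2n\rceil$ and $G=32\theta p\,n^3D^{\nu+3}$. Note that $G$ is polynomial in $n$. Start from any profile, let $T_0$ be its potential, and put $T_r=T_0/G^r$. Initially no player is frozen. Phase $r=1,2,\dots$ is as follows.
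\begin{enumerate}
\item As long as some unfrozen player $i$ is of one of the following two kinds, move her to a strategy that minimizes $\mu_i$:
\begin{itemize}
\item \emph{eager}: $T_r<\mu_i\le T_{r-1}$, and $i$ is not $2$-stable;
\item \emph{lazy}: $\mu_i>T_{r-1}$, and $i$ is not $p$-stable.
\end{itemize}
\item Freeze, permanently, every player with $\mu_i>T_{r-1}$.
\end{enumerate}
Every positive value of $\mu_i$ is at least $\mu_{\min}=w_{\min}\min_ef_e(w_{\min})/(2D)$, where the minimum is over the resources whose cost is not identically zero. (If there are none, every profile is an equilibrium.) We stop after the first phase with $T_{r-1}<\mu_{\min}$. So there are polynomially many phases, and the players who are never frozen end with cost zero.

At the start of phase $r$, every unfrozen player is $2$-stable or has $\mu_i\le T_{r-1}$. For $r=1$ this holds by the choice of $T_0$, and for $r>1$ by the rules of the previous phase.

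\begin{lemma}\label{lem:phase}
Phase $r$ has at most $8\theta nG$ moves, and each mover has $\mu_i\le4\theta nT_{r-1}$ just before her move.
\end{lemma}

\begin{proof}
Write $T=T_{r-1}$. Take any initial segment of the phase, leading from $\s$ to $\s'$, and let $J$ be the set of its movers. For $i\in J$, let $m_i$ be the value of $\mu_i$ just after her last move in the segment.

Build $\s'$ by adding the players of $J$ to the others, in the order of their last moves. Everyone added before $i$ was already on her final strategy when $i$ last moved. Since the $f_e$ are nondecreasing, it follows that $\Phi_J(\s')\le\sum_{i\in J}m_i$.

If the last move of $i$ was eager, then $m_i\le T$. If it was lazy, it lowered $\Phi$ by at least $(p-1)m_i$. All moves lower $\Phi$, so
\[
(p-1)\bigl(\Phi_J(\s')-nT\bigr)\le\Phi_J(\s)-\Phi_J(\s'),
\]
and therefore $\Phi_J(\s')\le\Phi_J(\s)/p+nT$. Lemma~\ref{lem:stretch} now gives $\Phi_J(\s)\le\Phi_J(\s)/2+(\theta+4D)nT$. Hence $\Phi_J(\s)\le4\theta nT$.

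Along the segment $\Phi_J$ decreases, by more than $T_r/2$ per move, and it bounds $\mu_i$ for every $i\in J$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algorithm}]
The running time is polynomial by Lemma~\ref{lem:phase}. Let $\s^*$ be the final profile. It remains to consider a player $i$ who is frozen at the end of some phase $r$, in a profile $\s$. There she is $p$-stable and has $\mu_i(\s)>T_{r-1}$.

Let $J$ be the set of players who move later. By Lemma~\ref{lem:phase}, each $j\in J$ has $\mu_j\le U:=4\theta nT_r$ before the first and after the last of these moves. So her strategy in either of $\s,\s^*$ satisfies $\sum_e\int_0^{w_j}f_e\le U$, the sum being over its resources.

Let $r_e$ be the load of $J$ on $e$ in one of these two profiles. If $r_e>0$ and $j$ is the heaviest player of $J$ on $e$, then $r_e\le nw_j$. By~\eqref{eq:doubling}, $r_ef_e(r_e)\le2nD^{\nu+1}\int_0^{w_j}f_e$. Summing over the resources,
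\[
D\sum_er_ef_e(r_e)\le2n^2D^{\nu+2}U=\frac{T_{r-1}}{4Dp}=:\eta .
\]

For a strategy $\sigma$ of player $i$, write $u(\sigma)=w_iC_i(\sigma,\s_{-i})$ and $u^*(\sigma)=w_iC_i(\sigma,\s^*_{-i})$. For $e\in\sigma$, let $z_e\ge w_i$ be the load of the players outside $J$ when $i$ plays $\sigma$. It is the same in both profiles. According to whether $r_e\le z_e$ or not, one of the two terms on the right bounds the left side of
\[
w_if_e(z_e+r_e)\le Dw_if_e(z_e)+Dr_ef_e(r_e).
\]
It follows that
\[
u(\sigma)\le Du^*(\sigma)+\eta\qquad\text{and}\qquad u^*(\sigma)\le Du(\sigma)+\eta .
\]
Since $i$ is $p$-stable in $\s$, we have $T_{r-1}<u(s_i)\le2Dp\,u(\sigma)$. In particular $\eta\le u(\sigma)/2$ for every $\sigma$. Consequently,
\[
u^*(s_i)\le2D\,u(s_i)\le4D^2p\,u(\sigma)\le8D^3p\,u^*(\sigma).
\]
After accounting for the rounding, $\s^*$ is an $8D^4p$-PNE, and $8D^4p=D^{O(\log D)}$.
\end{proof}

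The algorithm accesses the strategy sets only by minimizing a nonnegative additive function. So it also runs in polynomial time when the strategies are the paths of a network.

\section{Discussion and Future Directions}

Theorem~\ref{th:main} settles, for every class of nondecreasing costs, whether constant-factor equilibria always exist. Unless all of PLS can be solved in polynomial time, it also settles when they can always be found efficiently: exactly for the classes of polynomial type.

We leave three questions open. First, Corollary~\ref{cor:gap} determines $\alpha(\F)$ only up to a polynomial, and we have not tried to optimize the exponents. Is $\alpha(\F)$ always within a constant factor of the best approximate potential? Second, our lower bounds use general strategy sets, and our nonexistence gadget uses widely differing weights. The classification may change for network games or for weights from a bounded range. Third, one could drop monotonicity, so as to include cost-sharing games. The gap theorem cannot extend as stated, since for fair cost sharing a factor logarithmic in the ratio of the weights is always attainable~\cite{CR,GP}, and a different description of the possible growth rates may be needed.

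\end{document}
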